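\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The unrestricted non-Abelian dual of the resolved conifold\\ gauged linear sigma model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We dualize the $(2,2)$ gauged linear sigma model (GLSM) of the resolved conifold along its whole $SU(2)\times SU(2)$ symmetry, with no restriction on the vector superfields. Earlier treatments confine them to an Abelian or a semi-chiral direction. For any compact group we rewrite the Lagrange multiplier term as a potential for twisted chiral and semi-chiral superfields, which makes the equation for the vector superfield algebraic. We obtain the dual in closed form for $SU(N)$ acting on $N$ chiral superfields, and hence for every Abelian GLSM without superpotential. The dual of the conifold model is a $U(1)$ theory with two charged chiral and two twisted chiral superfields. For every value of the Fayet--Iliopoulos parameter its space of vacua is homeomorphic to $\CC^3$, in contrast with the $T^5\times\mathbb{R}$ reported for the restricted dualities. We give its generalized K\"ahler metric and locate all its singularities. We also dualize the Ricci-flat metric and obtain an explicit solution of the generalized Monge--Amp\`ere equation. These results are classical. Instanton corrections are discussed separately, at the level of the effective twisted superpotential.
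\end{abstract}

\section{Introduction}

Gauged linear sigma models (GLSMs) realize string backgrounds as the vacua of two-dimensional gauge theories \cite{Witten}. In this setting mirror symmetry is an Abelian T-duality \cite{MP,HV}. Such a duality is performed by gauging a global symmetry and forcing the new field strength to vanish with a Lagrange multiplier \cite{RV}. In $(2,2)$ superspace it amounts to a Legendre transform of the K\"ahler potential. The Abelian construction has been extended to generalized K\"ahler targets \cite{LRRUZ,MV,BKK}.

Non-Abelian symmetries can be gauged in the same way \cite{dlOQ}. In components this has produced many supergravity solutions. They include duals of cosets \cite{LOST}, of flat space \cite{TTW}, and of the singular and resolved conifolds along one $SU(2)$ \cite{INST,KZ}. Those computations give a metric and fluxes, but not a $(2,2)$ superspace Lagrangian.

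Non-Abelian duality of $(2,2)$ GLSMs was formulated in \cite{CMPS}. The difficulty is that the multiplier term contains superspace derivatives of the vector superfield $V$, so eliminating $V$ is no longer a Legendre transform. Cabo Bizet, Jim\'enez Santana and Santos-Silva \cite{CJS} treated the resolved conifold by writing $V=|V|\,n_a\sigma_a$ and taking $n_a$ constant or semi-chiral. They found the space of vacua $T^5\times\mathbb{R}$. With an Ansatz for the instanton terms, they concluded that the duality requires the Fayet--Iliopoulos (FI) parameter to vanish. The later review \cite{Review} works under the same restrictions. An $SU(2)$ duality has been solved with $(0,2)$ supersymmetry \cite{CDG}, but to our knowledge the unrestricted $(2,2)$ problem has remained open.

Here we solve it, starting from the master Lagrangian of \cite{CMPS,CJS}. The main results are the following.
\begin{enumerate}
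\item For any compact group, the multiplier term is equivalent to a potential without derivatives, eq.~\eqref{newmaster}.
\item The $SU(N)$ dual of $N$ equally charged chiral superfields has $N-1$ twisted chiral superfields and one chiral superfield, with the potential \eqref{kN}.
\item The dual of the conifold GLSM is \eqref{dualGLSM}. Its space of vacua is $\CC^3$ for every FI parameter. The dual metrics of both the quotient metric and the Ricci-flat metric are given by \eqref{metric}.
\end{enumerate}
Two Lagrangians are called equivalent if they are related by total derivatives, invertible changes of variables, gauge fixing and the elimination of auxiliary or multiplier fields, locally on the worldsheet. We do not claim an exact equivalence of quantum theories, which is not expected of non-Abelian duality in general \cite{GR}.

Section \ref{s:tools} collects the superspace facts we need, and Section \ref{s:model} sets up the model. In Section \ref{s:dual} we derive the dual Lagrangian. Section \ref{s:vacua} specializes it to the conifold and finds the vacua. Section \ref{s:metric} gives the dual metrics. Section \ref{s:inst} discusses instanton corrections, and Section \ref{s:concl} contains the conclusions.

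\section{Superspace tools}\label{s:tools}

In this section we fix conventions and record three standard facts \cite{Superspace,GHR,BLR}. The only non-zero anticommutators among $D_\pm,\bar D_\pm$ are $\{D_\pm,\bar D_\pm\}=2i(\partial_0\mp\partial_3)$. We use the constraints
\begin{center}
\begin{tabular}{ll}
chiral & $\bar D_+\Phi=\bar D_-\Phi=0$,\\
twisted chiral & $\bar D_+y=D_-y=0$,\\
left and right semi-chiral & $\bar D_+x_L=0$ and $\bar D_-x_R=0$,\\
complex linear & $\bar D_+\bar D_-u=0$.
\end{tabular}
\end{center}
The $d^4\theta$ integral of a superfield annihilated by one of the four derivatives is a total derivative. We write $\simeq$ for equality of potentials up to such terms.

First, let $X|$ be the restriction of $X$ to the half superspace $\theta^-=\bar\theta^+=0$. We normalize its measure by
\begin{equation}
\int d^4\theta\,X=\int d^2\tilde\theta\,(\bar D_+D_-X)| .
\end{equation}
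In twisted chiral coordinates, $\bar D_+$ and $D_-$ are, up to sign, the plain derivatives in $\bar\theta^+$ and $\theta^-$. The superfields $y$, $x_L$ and $\bar x_R$ are therefore freely specified by the functions
\begin{equation}\label{data}
y|,\qquad x_L|,\quad (D_-x_L)|,\qquad \bar x_R|,\quad(\bar D_+\bar x_R)| .
\end{equation}

Second, in chiral coordinates a complex linear superfield is one with no $\bar\theta^+\bar\theta^-$ term. Hence $u$ is complex linear exactly when $u=x_L-x_R$. The pair $x_L,x_R$ is unique up to a common chiral shift.

Third, a complex linear $u$ may be treated as unconstrained if one adds $uZ+\bar u\bar Z$ to the potential, with $Z$ a chiral multiplier.

For a vector superfield we set $H=e^V$. A chiral gauge transformation acts by $\Phi\to g\Phi$ and $H\to (g^\dagger)^{-1}Hg^{-1}$. With $\chi=H^{-1}D_-H$ and $\nabla_-=D_-+\chi$, the field strength is
\begin{equation}
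\Sigma=\bar D_+\chi,\qquad \bar D_+\Sigma=\nabla_-\Sigma=0 .
\end{equation}

\section{The resolved conifold model and its master Lagrangian}\label{s:model}

In this section we recall the model and its gauging. There are two doublets of chiral superfields, $\Phi_1$ and $\Phi_2$, with $U(1)$ charges $Q_1=1$ and $Q_2=-1$. The Lagrangian is
\begin{equation}\label{GLSM}
\cL_0=\int d^4\theta\sum_{A=1,2}e^{Q_AV_0}\bar\Phi_A\Phi_A+\cL_{U(1)},
\end{equation}
\begin{equation}
\cL_{U(1)}=-\frac{1}{2e^2}\int d^4\theta\,\bar\Sigma_0\Sigma_0-\frac12\Big(\int d^2\tilde\theta\;t\,\Sigma_0+c.c.\Big),\qquad t=r-i\theta .
\end{equation}
The vacua with $\sigma_0=0$ form the space $\{|\phi_1|^2-|\phi_2|^2=r\}/U(1)$. This is the resolved conifold for $r\ne0$ and the singular conifold for $r=0$. Exchanging the doublets and reversing $V_0$ flips the sign of $r$, so we take $r\geq0$. Our normalization of $V_0$ and our sign of $r$ differ from those of \cite{CJS}.

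More generally, let a compact connected group $G$ act on the chiral superfields of a model, and let $K(\Phi,\bar\Phi,H)$ be the gauged K\"ahler potential. The master Lagrangian of \cite{CMPS,CJS} is
\begin{equation}\label{master}
\cL=\int d^4\theta\,\Big[K(\Phi,\bar\Phi,H)+\big(\Tr\Psi\Sigma+c.c.\big)\Big]+\dots ,
\end{equation}
where $\Psi$ is unconstrained and the dots do not involve $H$ or $\Psi$. The equation for $\Psi$ is $\Sigma=0$, which returns the original model. For the conifold, $G=SU(2)\times SU(2)$ and $K=\sum_A e^{Q_AV_0}\bar\Phi_AH_A\Phi_A$.

By the constraints on $\Sigma$,
\begin{equation}\label{BF}
\int d^4\theta\,\Tr\Psi\Sigma=-\int d^2\tilde\theta\,\Tr(\Lambda\Sigma)|,\qquad \Lambda=-\bar D_+\nabla_-\Psi .
\end{equation}
Thus $\Psi$ enters only through $\Lambda|$. This is an arbitrary $\mathfrak g_\CC$-valued function on the half superspace, as one sees by taking $\Psi$ proportional to $\theta^-\bar\theta^+$.

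\section{The non-Abelian dual model}\label{s:dual}

In this section we eliminate the vector superfield from \eqref{master} without restricting it. We first remove the derivatives from the multiplier term, for any $G$. We then solve the resulting algebraic equations for $SU(N)$.

\subsection{Writing the multiplier term as a potential}

Let $\mathfrak g_\CC=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a triangular decomposition, and put $\mathfrak b_\pm=\mathfrak h\oplus\mathfrak n_\pm$. The groups of $\mathfrak n_\pm$ and $\mathfrak b_\pm$ are $\cN_\pm$ and $B_\pm$. For $SU(N)$ the three summands are the strictly lower triangular, traceless diagonal and strictly upper triangular matrices.

Take a twisted chiral $y\in\mathfrak h$, a left semi-chiral $L\in G_\CC$ and a right semi-chiral $R\in G_\CC$. On the dense open set where the Gauss decomposition exists, define
\begin{equation}\label{Fdef}
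M=R^\dagger HL=n_-e^{\Omega}n_+,\quad n_\pm\in\cN_\pm,\quad\Omega\in\mathfrak h,\qquad\qquad \cF=\Tr(y\,\Omega).
\end{equation}
For $SU(N)$, $\cF$ is a combination of logarithms of the principal minors of $M$. With constant $y$ and $L=R$ chiral, this is the familiar K\"ahler potential of a flag manifold \cite{BKMU}.

The function $\cF$ is gauge invariant if $L\to gL$ and $R\to gR$. Under $L\to Lb$ with $b\in B_+$ left semi-chiral, it changes by a term annihilated by $\bar D_+$. Under $R\to Rb$ with $b\in B_+$ right semi-chiral, it changes by a term annihilated by $D_-$. So the action depends on $L$ and $R$ only through semi-chiral coordinates $x_L,x_R$ on the flag manifold $G_\CC/B_+$.

Now set
\begin{equation}\label{Edef}
E=Ln_+^{-1}=H^{-1}(R^\dagger)^{-1}n_-e^{\Omega},\qquad \Lambda=E\,y\,E^{-1}.
\end{equation}
The variation $\delta\Omega$ is the $\mathfrak h$ part of $n_+M^{-1}\delta M\,n_+^{-1}$. Therefore
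\begin{equation}\label{varF}
\delta\cF=\Tr(\Omega\,\delta y)+\Tr\Lambda\Big[\delta L\,L^{-1}+H^{-1}\delta H+H^{-1}(R^\dagger)^{-1}\delta R^\dagger\,H\Big].
\end{equation}
Take $\delta=D_-$, which annihilates $y$ and $R^\dagger$. This gives $D_-\cF=\Tr\Lambda\xi$ with $\xi=D_-L\,L^{-1}+\chi$. Since $\bar D_+$ annihilates $L$ and $y$,
\begin{equation}
\bar D_+\xi=\Sigma,\qquad \bar D_+\Lambda=E[\beta,y]E^{-1},\qquad \beta=E^{-1}\bar D_+E=n_+\bar D_+n_+^{-1}\in\mathfrak n_+ .
\end{equation}
Let $\alpha$ be the $\mathfrak n_-$ part of $E^{-1}\xi E$. We obtain the off-shell identity
\begin{equation}\label{key}
\int d^4\theta\,\cF=\int d^2\tilde\theta\,\Big(\Tr\Lambda\Sigma+\Tr\big([\beta,y]\,\alpha\big)\Big)\Big| .
\end{equation}

Suppose that $y$ is regular, which for $SU(N)$ means that its entries are distinct. We check that at fixed $H$ the functions $\Lambda|,\alpha|,\beta|$ can replace the free data \eqref{data}.
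\begin{itemize}
\item By \eqref{Edef}, $x_L$ and $\bar x_R$ parametrize the two opposite Borel subalgebras $E\mathfrak b_\pm E^{-1}$. This is the same as giving $E$ modulo the Cartan torus. Hence $(y,x_L,\bar x_R)\mapsto\Lambda$ is the usual covering of the regular semisimple elements, with the Weyl group as deck group.
\item Modulo $\mathfrak b_+$ we have $\alpha=n_+(L^{-1}D_-L)n_+^{-1}+E^{-1}\chi E$. Since $n_+$ acts invertibly on $\mathfrak g_\CC/\mathfrak b_+$, this is an invertible affine function of $D_-x_L$.
\item Put $b=n_-e^\Omega$. Modulo $\mathfrak b_-$, the second form of $E$ gives
\[
\beta=-b^{-1}\bar D_+R^\dagger\,(R^\dagger)^{-1}b-E^{-1}H^{-1}(\bar D_+H)E .
\]
This is likewise an invertible affine function of $\bar D_+\bar x_R$.
\end{itemize}
In the new variables, $\alpha|$ and $\beta|$ occur only in the last term of \eqref{key}. That term has no derivatives and is a non-degenerate bilinear form for regular $y$. Their equations are therefore $\alpha|=\beta|=0$, and what remains of $-\cF$ is exactly \eqref{BF}.

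We conclude that, on the dense open set where $\Lambda$ is regular semisimple, the master Lagrangian \eqref{master} is equivalent to
\begin{equation}\label{newmaster}
\boxed{\;\cL=\int d^4\theta\,\big[K(\Phi,\bar\Phi,H)-\cF-\bar\cF\,\big]+\dots\;}
\end{equation}
The vector superfield now appears without derivatives. Wherever the stationary point in $H$ is non-degenerate, the stationary value is a generalized K\"ahler potential for the dual model. For Abelian $G$ one has $\cF\simeq\Tr(yV)$, and we recover the Legendre transform of \cite{RV}.

\subsection{Computing the dual Lagrangian for $SU(N)$}

Let $\Phi\in\CC^N$ and $K=\kappa\,\bar\Phi H\Phi$, with $\det H=1$. Here $\kappa$ is any positive superfield, for instance $e^{QV_0}$. Write $y=\mathrm{diag}(y_1,\dots,y_N)$ with $\sum y_i=0$. We show that all the semi-chiral superfields can be traded for a single chiral one.

\paragraph{Releasing the constraints.}
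We proceed one row at a time. At stage $k$ the chiral gauge group is $SL(k,\CC)$, placed in the upper left corner, and it acts on a chiral vector $\Phi^{(k)}\in\CC^k$. We have $L=\hat L L^{(k)}$ and $R=\hat RR^{(k)}$. The factors $L^{(k)},R^{(k)}\in SL(k,\CC)$ are semi-chiral. The factors $\hat L,\hat R\in\cN_-$ are unconstrained, and their upper left $k\times k$ block is the identity. The potential is an $SL(k,\CC)$-invariant function, with $\hat L,\hat R$ transforming by conjugation. We start at $k=N$ with $\Phi^{(N)}=\Phi$.

To pass to stage $k-1$, fix the gauge $\Phi^{(k)}=e_k$, the last basis vector. For generic flags, right multiplication by $B_+$ brings the semi-chiral factors to the form
\begin{equation}
L^{(k)}=n(\ell_L)L^{(k-1)},\qquad R^{(k)}=n(\ell_R)R^{(k-1)},\qquad n(\ell)=\begin{pmatrix}1_{k-1}&0\\ \ell&1\end{pmatrix},
\end{equation}
where $\ell_L,\ell_R$ are semi-chiral row vectors. The potential has no derivatives, so it is invariant under $n(-\ell_R)$ although this matrix is not chiral. The matrix fixes $e_k$, and its action on $H,\hat L,\hat R$ is a change of unconstrained variables.

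After this change the potential depends on the two rows only through $u=\ell_L-\ell_R$. By Section \ref{s:tools}, $u$ is a general complex linear row. Make it unconstrained by adding $u\,\Phi^{(k-1)}+c.c.$, with $\Phi^{(k-1)}\in\CC^{k-1}$ chiral. Finally write $u=\ell_L-\ell_R$ again, now with both rows unconstrained, and undo the change of variables. This only adds an algebraic gauge invariance. Absorbing $n(\ell_L)$ into $\hat L$ and $n(\ell_R)$ into $\hat R$ gives stage $k-1$.

At stage $1$ a single chiral superfield $Z=\Phi^{(1)}$ is left, and the potential is
\begin{equation}\label{algK}
\mathcal K=\kappa\,\bar\Phi H\Phi-\cF-\bar\cF+\Big[\sum_{k=1}^{N-1}z_k\,(L-R)_{k+1,k}+c.c.\Big].
\end{equation}
Here $\Phi=e_N$, $z_1=Z$ and $z_k=1$ for $k\geq2$. The superfields $H$ and $L,R\in\cN_-$ are unconstrained, and $\mathcal K$ is invariant under unconstrained $\cN_-$ transformations.

\paragraph{Solving the equations.}
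Let $J$ be the matrix whose only non-zero entries are $J_{k,k+1}=z_k$, and let $\Lambda^*=H^{-1}\Lambda^\dagger H$. By \eqref{varF}, the equations for $L$, $R$ and $H$ are
\begin{equation}\label{eom}
\Lambda_>=J,\qquad \Lambda^*_>=-J,\qquad \Lambda+\Lambda^*+s=\kappa\,\Phi\bar\Phi H,\qquad s=\frac{\kappa}{N}\bar\Phi H\Phi ,
\end{equation}
where $>$ denotes the strictly upper triangular part. The first equation shows that $\Phi^{(k)}$ equals $\Lambda^{N-k}\Phi$ modulo $e_{k+1},\dots,e_N$. In particular
\begin{equation}\label{Zdef}
Z=\det(\Lambda^{N-1}\Phi,\dots,\Lambda\Phi,\Phi),
\end{equation}
so $Z$ has $N$ times the $U(1)$ charge of $\Phi$.

We work where $Z\neq0$. Then $\Phi$ is a cyclic vector for $\Lambda$ and for $\Lambda^*$. Any $k$-dimensional invariant subspace of either matrix is therefore complementary to the span of $e_{k+1},\dots,e_N$. This is the genericity of the flags assumed above.

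Put $\Phi=Ef$ and $H^{-1}=ECE^\dagger$. The third equation in \eqref{eom} becomes
\begin{equation}\label{cauchy}
a_{ij}\,C_{ij}=\kappa f_i\bar f_j,\qquad a_{ij}=s+y_i+\bar y_j .
\end{equation}
Since $\det E=1$, eq.~\eqref{Zdef} gives $Z=\Delta\prod_if_i$, with $\Delta=\prod_{i<j}(y_i-y_j)$. Thus no $f_i$ vanishes, and positivity of $H$ requires all $a_{ii}>0$. This condition is also sufficient, because $1/a_{ij}=\int_0^\infty e^{-a_{ij}\tau}d\tau$ is then the Gram matrix of independent functions.

Cauchy's determinant formula reads $\det(1/a_{ij})=|\Delta|^2/\prod_{i,j} a_{ij}$. It turns the condition $\det C=1$ into
\begin{equation}\label{Peq}
P(s)\equiv\prod_{i,j=1}^N(s+y_i+\bar y_j)=\kappa^N|Z|^2 .
\end{equation}
On the range $s>-2\min_i\re y_i$ every $|a_{ij}|$ increases with $s$. So $P$ increases from $0$ to $\infty$ with $P'>0$, and \eqref{Peq} has exactly one admissible root.

In the gauge $L=1$ the matrix $\Lambda$ is upper triangular, so $\Lambda=y+J$. Then \eqref{Peq} determines $s$, and \eqref{cauchy} determines $H$. The matrix $R\in\cN_-$ is determined as the flag of eigenvectors of $\Lambda^*$, taken in the order $\bar y_1,\dots,\bar y_N$. The second equation in \eqref{eom} follows from the other two, because $\Phi\bar\Phi H$ has only a last row. The stationary point therefore exists and is unique up to gauge. The same holds for superfields, since we only divide by quantities with non-zero body and take a simple root of \eqref{Peq}.

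In Appendix \ref{app} we evaluate \eqref{algK} at this point. The result is that the duality replaces $\kappa\,\bar\Phi\Phi$ by
\begin{equation}\label{kN}
\boxed{\;k_N=s\ln\big(\kappa^N|Z|^2\big)-S,\qquad S=\sum_{i,j=1}^N(s+y_i+\bar y_j)\big[\ln(s+y_i+\bar y_j)-1\big]\;}
\end{equation}
with $s$ given by \eqref{Peq}. Since $\partial_sS=\ln P$, eq.~\eqref{Peq} is also the condition $\partial_sk_N=0$, so $s$ may be treated as an auxiliary real superfield.

All the $a_{ij}$ have positive real part, and the logarithms are principal. The function $S$ is analytic and symmetric in the $y_i$ and, separately, in the $\bar y_j$. It is thus an analytic function of the Casimirs $\Tr\Lambda^2,\dots,\Tr\Lambda^N$ and their conjugates, also where eigenvalues coincide. These Casimirs are the twisted chiral superfields of the dual model.

In any Abelian GLSM without superpotential, the chiral superfields split into sets of $N_A$ fields of equal charges. Applying \eqref{kN} to each set gives the dual with respect to $\prod_ASU(N_A)$.

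\subsection{Two checks}

A potential $\tilde K$ for chiral fields $c$ and twisted chiral fields $\tau$ defines the metric $\tilde K_{c\bar c}\,dc\,d\bar c-\tilde K_{\tau\bar\tau}\,d\tau\,d\bar\tau$. Its three-form flux is built from the derivatives of each block along the other \cite{GHR}. The generalized Monge--Amp\`ere equation is
\begin{equation}\label{gMA}
\det(-\tilde K_{\tau\bar\tau})=\text{const}\cdot\det\tilde K_{c\bar c}.
\end{equation}
When it holds, the metric, the flux and the dilaton $e^{2\varphi}=\det\tilde K_{c\bar c}$ form a supersymmetric solution of type II supergravity \cite{HLRUZ}.

The dual of flat $\CC^N$, obtained with $\kappa=1$, should satisfy \eqref{gMA}. From \eqref{kN} we get $\partial_Z\partial_{\bar Z}k_N=1/P'$. The twisted block is $S_{y\bar y}-S_{ys}S_{s\bar y}/S_{ss}$, which is a Schur complement of the positive matrix $1/a_{ij}$. Its determinant is a constant times $\det(1/a_{ij})/S_{ss}=|\Delta|^2/P'$. The factor $|\Delta|^2$ is the Jacobian to the Casimirs, so \eqref{gMA} holds for every $N$.

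For $N=2$ put $y_1=-y_2=y$ and $U=y^2=\frac12\Tr\Lambda^2$. With $p=2|\re y|$,
\begin{equation}\label{P2}
P=s^4-2s^2(U+\bar U)+(U-\bar U)^2=(s^2-p^2)\big(s^2+4(\im y)^2\big).
\end{equation}
The admissible root of \eqref{Peq} is given by
\begin{equation}\label{s2}
s^2=U+\bar U+\sqrt{4|U|^2+\kappa^2|Z|^2}.
\end{equation}
Let $q=\partial_UP=2(U-\bar U-s^2)$. Direct differentiation gives
\begin{equation}\label{ids}
S_s=\ln P,\qquad S_{sU}=\frac qP,\qquad S_{U\bar U}=\frac{2s}{P},\qquad |q|^2=2sP'-4P .
\end{equation}
For $\kappa=1$ the dual metric is therefore
\begin{equation}
\frac{|dZ|^2+4|dU|^2}{4\mathcal R\sqrt{\mathcal R+2\re U}},\qquad \mathcal R^2=|Z|^2+4|U|^2 .
\end{equation}
Up to a constant rescaling of the coordinates, this is the $SU(2)$ dual of $\mathbb R^4$ computed in components in \cite{TTW}, eqs.~(26) and (33). It describes NS5-branes smeared along a half line.

\section{Dualization along the whole of $SU(2)\times SU(2)$}\label{s:vacua}

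In this section we write the dual of the conifold model and determine its space of vacua. Applying \eqref{kN} to each doublet in \eqref{GLSM} gives
\begin{equation}\label{dualGLSM}
\boxed{\;\tilde\cL=\int d^4\theta\sum_{A=1,2}\Big[s_A\ln\big(e^{2Q_AV_0}|Z_A|^2\big)-S(s_A,U_A,\bar U_A)\Big]+\cL_{U(1)}\;}
\end{equation}
where $s_A$ is given by \eqref{s2} with $\kappa=e^{Q_AV_0}$. The chiral superfields $Z_1,Z_2$ have charges $2,-2$, and $U_1,U_2$ are neutral and twisted chiral. No condition on $t$ or $e$ has been used.

We derived \eqref{dualGLSM} on a dense open set. To include every vacuum we return to \eqref{master} and \eqref{BF} in Wess--Zumino gauge, where all fields are defined everywhere. Let $\lambda_A$ be the lowest component of $\Lambda_A$, a traceless complex matrix. The top component of $\Lambda_A|$ sets the scalar of $\Sigma_A$ to zero. On the branch $\sigma_0=0$ the $D$-terms give
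\begin{equation}\label{vac}
\lambda_A+\lambda_A^\dagger=\phi_A\phi_A^\dagger-s_A,\qquad s_A=\tfrac12|\phi_A|^2,\qquad s_1-s_2=\frac r2 .
\end{equation}
The space of vacua $\tilde{\mathcal M}_r$ is the set of solutions modulo $U(1)\times SU(2)\times SU(2)$.

Consider first one doublet modulo $SU(2)$. If $s>0$, a unique rotation gives
\begin{equation}
\phi=\begin{pmatrix}0\\ \sqrt{2s}\end{pmatrix},\qquad
\lambda=\begin{pmatrix}-\frac s2-ib&c\\-\bar c&\frac s2+ib\end{pmatrix},\qquad b\in\mathbb R,\quad c\in\CC .
\end{equation}
Then $U=(\frac s2+ib)^2-|c|^2$ and $Z=\det(\lambda\phi,\phi)=2sc$. Conversely, $b=\im U/s$, $c=Z/2s$ and
\begin{equation}
\re U=\frac{s^2}{4}-\frac{4(\im U)^2+|Z|^2}{4s^2}.
\end{equation}
This is the equation $P(s)=|Z|^2$. Its right side is strictly increasing in $s$, so it has exactly one positive root unless $Z=0$ and $U\le0$. The excluded half line is filled by the configurations with $s=0$. For these $\lambda$ is anti-Hermitian, and its conjugacy class is labelled by $U\leq0$.

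Thus $(U,Z)$ is a continuous bijection from the quotient onto $\CC^2$. It is proper, since $4|U|^2+|Z|^2=(\Tr\lambda\lambda^\dagger)^2$ and $s^2\le2\Tr\lambda\lambda^\dagger$. Hence it is a homeomorphism.

Now impose $s_1=s+r/2$ and $s_2=s$, and divide by $U(1)$. Put $w=Z_1Z_2$, and let $P_A$, $p_A$, $q_A$ denote $P$, $p$, $q$ evaluated at $(s_A,U_A)$. At fixed $U_1,U_2$ we have
\begin{equation}\label{weq}
|w|^2=P_1P_2,\qquad s\geq s_0\equiv\max\big(p_2,\;p_1-\tfrac r2\big).
\end{equation}
By \eqref{P2}, the product $P_1P_2$ increases strictly from $0$ to $\infty$ on this range. So $|w|$ determines $s$, and with it $|Z_1|$ and $|Z_2|$. If $w\ne0$, its phase determines the phases of $Z_1,Z_2$ modulo $U(1)$. If $w=0$, at most one $Z_A$ is non-zero, and its phase is pure gauge. Finally, bounded $(U_1,U_2,w)$ forces bounded $s$ and $Z_A$, so the map is proper. We conclude that
\begin{equation}\label{C3}
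\boxed{\;(U_1,U_2,w):\ \tilde{\mathcal M}_r\longrightarrow\CC^3\quad\text{is a homeomorphism for every }r.\;}
\end{equation}

The space $T^5\times\mathbb R$ of \cite{CJS} is therefore not the space of vacua of the unrestricted dual. It was obtained by treating the six multipliers as twisted chiral superfields with periodic imaginary parts. When $V$ is unrestricted, the twisted chiral superfields are the two Casimirs. Moreover, a shift of $\lambda_A$ by a non-zero constant traceless matrix does not commute with the gauge group, so it does not act on $\tilde{\mathcal M}_r$.

\section{Dualization of the quotient and Ricci-flat metrics}\label{s:metric}

In this section we compute the metric on $\tilde{\mathcal M}_r$. To treat the quotient metric and the Ricci-flat metric together, we start from
\begin{equation}\label{family}
\int d^4\theta\,\Big[\sum_A\big(e^{v_A}\bar\Phi_A\Phi_A-2s_Av_A\big)-h(s)\Big],\qquad s_1=s+\frac r2,\quad s_2=s,
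\end{equation}
with $v_1,v_2,s$ real and unconstrained. Put $\eta=e^{h'}$; primes denote $\partial_s$. For $h=0$ the field $s$ imposes $v_1=-v_2=V_0$. This gives the limit $e\to\infty$ of \eqref{GLSM}, up to the topological $\theta$ term.

For general $h$, let $\rho^2=\bar\Phi_1\Phi_1\,\bar\Phi_2\Phi_2$. Eliminating $v_A$ and $s$ gives a K\"ahler potential $r\ln\bar\Phi_1\Phi_1+F(\rho^2)$ with
\begin{equation}
\gamma\equiv\rho^2\frac{dF}{d\rho^2}=2s,\qquad \rho^4=16\,s_1^2s_2^2\,\eta .
\end{equation}
The Ricci-flatness equation of Candelas and de la Ossa is $d\rho^4/d\gamma=\text{const}\cdot\gamma(\gamma+r)$ \cite{CdlO}. It says that
\begin{equation}\label{nu}
\nu\equiv\frac{4}{s_1s_2}\big(s_1^2s_2^2\,\eta\big)'=4s_1s_2\,\eta'+8(s_1+s_2)\,\eta
\end{equation}
is constant. The two cases we consider are
\begin{equation}\label{cases}
\text{quotient:}\quad\eta=1,\ \ \nu=8(s_1+s_2);\qquad\quad
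\text{Ricci-flat:}\quad\eta=\frac{s+3r/4}{(s+r/2)^2},\ \ \nu=12 .
\end{equation}

Dualize \eqref{family} using \eqref{kN} with $\kappa=e^{v_A}$. Each $v_A$ then appears linearly and identifies the auxiliary field of \eqref{kN} with $s_A$. Since $r\ln|Z_1|^2\simeq0$, the dual potential is
\begin{equation}\label{dualK}
\boxed{\;\tilde K=s\ln|w|^2-\sum_AS(s_A,U_A,\bar U_A)-h(s),\qquad |w|^2=\eta P_1P_2\;}
\end{equation}
with $s\ge s_0$. Let $\cD=(\eta P_1P_2)'$. Differentiating the constraint gives
\begin{equation}
\partial_{\bar w}s=\frac{w}{\cD},\qquad \partial_{\bar U_B}s=-\frac{|w|^2\,\bar q_B}{P_B\,\cD}.
\end{equation}
With \eqref{ids} we find
\begin{equation}
\tilde K_{w\bar w}=\frac1\cD,\qquad -\tilde K_{U_A\bar U_B}=\frac{2s_A}{P_A}\delta_{AB}-\frac{|w|^2}{\cD}\frac{q_A\bar q_B}{P_AP_B}.
\end{equation}
The last identity in \eqref{ids} cancels the poles at $P_A=0$, and the metric is
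\begin{equation}\label{metric}
\boxed{\;\tilde g=\frac1{\cD}\Big[|dw|^2+G_1|dU_1|^2+G_2|dU_2|^2-2\eta\re\big(q_1\bar q_2\,dU_1d\bar U_2\big)\Big]\;}
\end{equation}
where
\begin{equation}
G_1=2s_1(\eta P_2)'+4\eta P_2,\qquad G_2=2s_2(\eta P_1)'+4\eta P_1 .
\end{equation}

To compute the determinant of the twisted block, use $P_1G_1=2s_1\cD-\eta P_2|q_1|^2$ and its analogue for $G_2$:
\begin{align}
P_1P_2\big(G_1G_2-\eta^2|q_1q_2|^2\big)&=\cD\Big[4s_1s_2\cD-2\eta\big(s_1P_1|q_2|^2+s_2P_2|q_1|^2\big)\Big]\nonumber\\
&=\cD\,P_1P_2\big[4s_1s_2\eta'+8(s_1+s_2)\eta\big].
\end{align}
The last bracket is \eqref{nu}, so
\begin{equation}\label{MAconifold}
\det\big(-\tilde K_{U_A\bar U_B}\big)=\nu\,\tilde K_{w\bar w}.
\end{equation}
Hence \emph{the dual potential solves the generalized Monge--Amp\`ere equation \eqref{gMA} exactly when the original potential solves the equation of Candelas and de la Ossa}. In the Ricci-flat case, \eqref{metric} and its flux form a supersymmetric type II background with dilaton $e^{2\varphi}=1/\cD$, for every $r$.

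It remains to find where the metric is regular, in both cases of \eqref{cases}. Suppose first that $s>s_0$. The inequality $|q|^2\ge0$ gives $P_A'/P_A\geq2/s_A$. Each of
\begin{equation}
\frac{\cD}{\eta P_1P_2},\qquad\frac{G_1}{2s_1\eta P_2},\qquad\frac{G_2}{2s_2\eta P_1}
\end{equation}
is therefore at least $\eta'/\eta+2/s_1+2/s_2=\nu/(4s_1s_2\eta)>0$. In particular $\eta P_1P_2$ increases strictly from $0$ to $\infty$, so \eqref{dualK} defines $s$ as a continuous function on $\CC^3$.

Now let $s=s_0$, that is, $w=0$. If $s_0>0$, both $P_A'$ are positive, so $\cD=\eta(P_1'P_2+P_1P_2')$ vanishes only when $P_1=P_2=0$. If $s_0=0$, then $\eta P_1P_2$ has a multiple zero by \eqref{P2}, and $\cD=0$. Thus $\cD>0$ except on the set
\begin{equation}\label{web}
\Gamma=\Big\{w=0,\ p_1=p_2+\frac r2\Big\}\ \cup\ \Big\{w=0,\ p_2=0,\ p_1\le\frac r2\Big\},\qquad p_A=2\big|\re\sqrt{U_A}\big| .
\end{equation}

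Off $\Gamma$, the function $s$ is real analytic by the implicit function theorem. The twisted block has non-negative diagonal entries and, by \eqref{MAconifold}, positive determinant. So the metric is positive definite, and the metric and flux are real analytic, on all of $\CC^3\setminus\Gamma$. The flux is non-zero because $\cD$ depends on the $U_A$.

On $\Gamma$ the component $\tilde g_{w\bar w}$ diverges, as does the dilaton in the Ricci-flat case. These are the vacua with $Z_1=Z_2=0$ or $\phi_2=0$, where a continuous gauge symmetry is unbroken. The set $\Gamma$ has real dimension three. Its image in the $(p_1,p_2)$ quadrant is a segment of length $r/2$ followed by a diagonal ray. This is the toric web of the resolved conifold, folded by the two Weyl reflections. The size of the resolved $\mathbb{CP}^1$ appears in the dual as the length of the segment.

\section{Instanton corrections in the dual model}\label{s:inst}

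In this section we compare effective twisted superpotentials, as \cite{CJS} did for an Abelian direction. The argument is less rigorous than the preceding ones, and none of them depends on it. We use the one-loop formula of \cite{Witten}. We also assume that the $SU(2)$ field strengths can be eliminated by their twisted $F$-term equations, and that their own loops at most shift $\theta$.

The axial R-symmetry of \eqref{master} has no anomaly, because the $U(1)$ charges sum to zero and the $SU(2)$ generators are traceless. So $\Lambda_A$ neither rotates nor shifts under it, while $\Sigma_0$ has charge two. A twisted superpotential for $\Sigma_0,U_1,U_2$ must then be linear in $\Sigma_0$. This excludes terms proportional to the scale $\mu$ and independent of $\Sigma_0$, such as those in the Ansatz of \cite{CJS}.

The doublets have mass matrices $m_A=Q_A\Sigma_0+\Sigma_A$. When these are large, integrating the doublets out gives
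\begin{equation}
\widetilde W=-t\Sigma_0-\sum_A\Tr\Big[2\Lambda_A\Sigma_A+m_A\Big(\ln\frac{m_A}{\mu}-1\Big)\Big].
\end{equation}
Stationarity in the traceless $\Sigma_A$ gives $m_A=2Q_A\Sigma_0\,e^{-2\Lambda_A}/\Tr e^{-2\Lambda_A}$. Substituting back, we find modulo $2\pi i\Sigma_0$
\begin{equation}\label{Weff}
\widetilde W=\Sigma_0\left[2\ln\frac{\cosh 2\sqrt{U_1}}{\cosh2\sqrt{U_2}}-t\right].
\end{equation}
For $\re\sqrt{U_A}>0$ the bracket is a linear term plus a series in $e^{-4\sqrt{U_A}}$, which we interpret as the instanton corrections.

Varying the multipliers sets $\Sigma_A=0$ and returns the effective superpotential $-t\Sigma_0$ of the original model. Vacua with $\sigma_0\neq0$ thus require $e^t=1$. As in the original model, this is the condition for a Coulomb branch to open. It places no restriction on the branch $\sigma_0=0$.

The bracket in \eqref{Weff} vanishes on the curve $\cosh2\sqrt{U_1}=\pm e^{t/2}\cosh2\sqrt{U_2}$. For either sign this is the mirror curve of the resolved conifold \cite{HV,HIV}, written in Weyl invariant variables. On scales large compared with one it approaches the web \eqref{web}, including the length $r/2$ of the segment.

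\section{Conclusions and outlook}\label{s:concl}

We have performed the non-Abelian T-duality of \cite{CMPS,CJS} with unrestricted vector superfields and manifest $(2,2)$ supersymmetry. The essential step is the identity \eqref{key}. It describes the multiplier by its eigenvalues, which are twisted chiral, and by two flags of eigenvectors, which are semi-chiral. For any compact group this makes the elimination of the vector superfield algebraic. For $SU(N)$ acting on a fundamental, the elimination gives \eqref{kN}.

For the conifold the dual exists at every value of $t$. Its space of vacua is $\CC^3$, with a generalized K\"ahler metric that is regular away from the web \eqref{web}. The dual of the Ricci-flat metric solves the generalized Monge--Amp\`ere equation.

Two problems remain. The first is to derive the quantum corrections on the Higgs branch. Equation \eqref{Weff} suggests that they concentrate the smeared source on $\Gamma$ onto the mirror curve, but we have not shown this. The second is to solve the equations of \eqref{newmaster} for other representations, such as those in the models of determinantal Calabi--Yau varieties.

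\appendix
\section{The value of the potential at the stationary point}\label{app}

Here we evaluate the three parts of \eqref{algK} on the solution of \eqref{eom}, in the gauge $L=1$. The first part is $\kappa\bar\Phi H\Phi=Ns$.

Define $\tilde E=R\,(n_-^\dagger)^{-1}$. Then \eqref{Fdef} gives $E^\dagger H\tilde E=e^{\bar\Omega}$, and so $\Lambda^*=\tilde E\bar y\tilde E^{-1}$. Hence $R^{-1}\Lambda^*R$ is upper triangular with diagonal $\bar y$. Conjugation by $\cN_-$ preserves the condition $\Lambda^*_>=-J$, so
\begin{equation}\label{normal}
n_+^{-1}\,y\,n_+=\Lambda=y+J,\qquad (n_-^\dagger)^{-1}\bar y\,n_-^\dagger=R^{-1}\Lambda^*R=\bar y-J .
\end{equation}

\paragraph{The linear terms.}
The diagonal entries of $\Lambda^*R=R(\bar y-J)$ read
\begin{equation}
\Lambda^*_{kk}-z_kR_{k+1,k}=\bar y_k-z_{k-1}R_{k,k-1},
\end{equation}
where the last term is absent for $k=1$. For $k<N$, eq.~\eqref{eom} gives $\Lambda^*_{kk}=-s-y_k$. Therefore $-z_kR_{k+1,k}=\sum_{i\le k}a_{ii}\simeq ks$. Summing over $k$ and adding the conjugate, the bracket in \eqref{algK} contributes $N(N-1)s$.

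\paragraph{The logarithms.}
Write $\Phi=Ef=\tilde E\tilde f$, so that $f=n_+e_N$ and $\tilde f=n_-^\dagger e_N$. By \eqref{normal}, the rows of $n_+$ and $n_-^\dagger$ are left eigenvectors of bidiagonal matrices. This gives
\begin{equation}\label{ff}
f_i=\prod_{j>i}\frac{z_{j-1}}{y_i-y_j},\qquad \tilde f_i=\prod_{j>i}\frac{z_{j-1}}{\bar y_j-\bar y_i}.
\end{equation}
Computing $E^\dagger H\Phi$ in two ways gives $e^{\bar\Omega}\tilde f=C^{-1}f$. By \eqref{cauchy},
\begin{equation}
(C^{-1}f)_j=\frac{d_j}{\kappa\bar f_j},\qquad\text{where}\quad\sum_j\frac{d_j}{a_{ij}}=1\ \text{ for all }i .
\end{equation}
The solution is read from the residues in the identity
\begin{equation}
1-\sum_j\frac{d_j}{x+\bar y_j}=\frac{\prod_i(x-s-y_i)}{\prod_j(x+\bar y_j)},\qquad\text{namely}\qquad d_j=\frac{\prod_ia_{ij}}{\prod_{k\ne j}(\bar y_j-\bar y_k)} .
\end{equation}
Taking the complex conjugate and using \eqref{ff},
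\begin{equation}
\Omega_i=\sum_j\ln a_{ij}-\ln\kappa-\delta_{i1}\ln|Z|^2+(\text{a holomorphic function of }y).
\end{equation}
In $\cF=\sum y_i\Omega_i$ the term $\ln\kappa$ cancels because $\sum y_i=0$. The term $y_1\ln Z$ and the holomorphic terms are annihilated by $\bar D_+$, and $y_1\ln\bar Z$ is annihilated by $D_-$. Therefore
\begin{equation}
\cF+\bar\cF\simeq\sum_{i,j}(y_i+\bar y_j)\ln a_{ij}=\sum_{i,j}a_{ij}\ln a_{ij}-s\ln P .
\end{equation}

Adding the three parts gives $\mathcal K\simeq N^2s+s\ln P-\sum a_{ij}\ln a_{ij}$. Since $\sum a_{ij}=N^2s$ and $P=\kappa^N|Z|^2$, this is \eqref{kN}.

The normal form \eqref{normal} is familiar from the theory of Whittaker functions \cite{Kostant}. The function $S$ resembles the Stirling limit of the product of Gamma functions in Stade's formula for their Rankin--Selberg integral \cite{Stade}. That analogy guided the calculation, but neither result is used in it.

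\end{document}
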